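# A short proof that a positive flow-spine supports a unique contact structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishii, Ishikawa, Koda and Naoe proved that a positive flow-spine of a closed oriented 3-manifold supports a contact structure, unique up to isotopy. We give a short new proof. Existence comes from one explicit 1-form. Uniqueness comes from a general fact, also proved here: a positive contact structure transverse to the Reeb flow of a positive contact form is isotopic to the kernel of that form.

## 1. Introduction

Throughout, $M$ is a closed, connected, oriented 3-manifold, and all contact forms and volume forms are positive. Two contact structures are *isotopic* if they are joined by a path of contact forms.

Flow-spines were introduced by Ishii [I] and related to contact structures by Benedetti and Petronio [BP]. Definitions are recalled in §2. A flow-spine $P$ *supports* $\xi$ if $\xi$ has a contact form whose Reeb flow is carried by $P$.

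**Theorem A** (Ishii–Ishikawa–Koda–Naoe [IIKN, Theorem 1.1]). *Every positive flow-spine $P$ of $M$ supports a contact structure, and any two contact structures supported by $P$ are isotopic.*

The only earlier proof I know is the original one, whose construction is reused in [IIKN2]. It occupies §§4.3–7 of [IIKN] and uses eighteen lemmas. This paper gives a new proof, whose uniqueness part rests on the following result, which appears to be new.

**Theorem B.** *Let $\alpha,\beta$ be contact forms on $M$, and let $R$ be the Reeb vector field of $\alpha$. If $\beta(R)>0$ everywhere, then $\ker\alpha$ and $\ker\beta$ are isotopic.*

The three main parts of the original proof are replaced as follows.

1. The case analysis of DS-diagrams that proves "admissibility" becomes the observation that a monotone function on a circle is constant (§3).
2. The reference form glued from four kinds of pieces, and the auxiliary form on $P$ with its estimates, are replaced by the single formula (3) in §4.
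3. The analysis of degenerations in families of coordinate systems disappears. We find one contact structure transverse to both Reeb flows and apply Theorem B twice (§6).

No result of [IIKN] is used. Beyond textbook material we need only the theorems of Smale [Sm] and Cerf [C]: *every compactly supported diffeomorphism of $\mathbb R^2$, respectively $\mathbb R^3$, is isotopic to the identity by a compactly supported isotopy.* They are used once, to straighten a flow in a ball. At the corresponding step, [IIKN] joins two coordinate systems by a smooth family. Cerf's theorem serves only to improve "contactomorphic" to "isotopic".

**Borrowed ideas.** Adding a large multiple of a confoliation form is the method of [TW] and [IIKN]. Formula (3) is a Whitney form [W]. Building closed 2-forms from closed transversals follows Sullivan [Su]. The flow along the intersection of two contact planes, and the associated Liouville form, have been studied for contact structures of *opposite* signs [Mi, ET, CF, Ma]. In §5 the signs are equal.

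## 2. Flow-spines

### Definitions

Let $g$ be a smooth convex function vanishing exactly on $(-\infty,0]$. We consider compact cooriented branched surfaces $P\subset M$ with the following local models. Each point of $P$ is the centre of a positively oriented coordinate cube in which $P$ is the union of three *sheets*
$$z=-p(x,y),\qquad z=0,\qquad z=q(x,y),$$
cooriented by $\partial_z$. Here $p=a(x,y)g(x)$ or $p\equiv0$, and $q=b(x,y)g(y)$ or $q\equiv 0$, with $a,b$ smooth and positive.

If neither $p$ nor $q$ vanishes identically, the centre is a *vertex of $\ell$-type*: the lower sheet peels off over $x>0$ and the upper sheet over $y>0$. This is the model of [IIKN, §5.2], rotated by $\pi$ about the vertical axis. Its mirror image, the $r$-type vertex, is not allowed. The *regions* of $P$ are the components of its nonsingular part.

A vector field is *carried* by $P$ if it is positively transverse to $P$ and every forward and every backward half-orbit meets $P$. We call $P$ a *positive flow-spine* if it has a vertex, carries a vector field, and is a spine of $M$. In particular, $P$ is then connected and $B=M\setminus P$ is an open ball.

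In [IIKN] a carried field is required to be $\partial_z$ in the local models and to be a vertical flow on the ball. Both properties are derived below, so the definitions agree.

From now on $P$ is a positive flow-spine and $X$ is a carried field, with flow $\phi$.

### Charts

Flowing out the sheet $z=0$ gives a chart in which $X=\partial_z$. This only multiplies $p$ and $q$ by positive functions, because two defining functions of a cooriented sheet have a smooth positive ratio. For $x>0$ we have $d(ag)=g'\,(a\,dx+(g/g')\,da)$ and $0<g/g'\le x$. So, after shrinking the chart,
$$\partial_xp>0\ \text{ where }p>0,\qquad \partial_yq>0\ \text{ where }q>0,\qquad dp\wedge dq>0\ \text{ where }p,q>0. \tag{1}$$

Put $\sigma_1=z+p$, $\sigma_2=z$ and $\sigma_3=z-q$. Then $\sigma_1\ge\sigma_2\ge\sigma_3$ and $X\sigma_k=1$. Where two of the $\sigma_k$ agree, so do their differentials. Moreover
$$d\sigma_1\wedge d\sigma_2\wedge d\sigma_3=dp\wedge dq\wedge dz\ge0, \tag{2}$$
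with strict inequality where the three $\sigma_k$ are distinct.

Cover $P$ by finitely many such charts. Choose $\varepsilon>0$ so small that every segment $I_m=\phi_{[-\varepsilon,\varepsilon]}(m)$ meeting $P$ lies in one of them, and that $p(x,0)$ and $q(0,y)$ attain the value $2\varepsilon$ in every vertex chart.

### The ball

A *chord* is a maximal orbit segment in $B$. On $B$, let $\tau_-$ be the time since the orbit last met $P$, and $\tau_+$ the time until it next does. These functions are smooth, since in a chart an orbit meets the lowest sheet first and the highest last. They are bounded, by compactness. Put
$$T=\tau_-+\tau_+,\qquad w=\tau_-/T,\qquad D=\{w=\tfrac12\}.$$
Then $B\cong D\times(0,1)$, with second coordinate $w$ and vertical chords. The surface $D$ is contractible, so $D\cong\mathbb R^2$. We regard it as the space of chords.

**Lemma 1.**

(a) *The form $\nu=T\,dw$ extends continuously to $M$, with $\nu(X)=1$ and with $\ker\nu=TP$ along $P$. Every vector field $X'$ with $\nu(X')>0$ is carried by $P$.*

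(b) *The map $T\colon D\cap\{T<2\varepsilon\}\to(0,2\varepsilon)$ is a trivial bundle whose fibres $\Gamma_\delta$ are circles.*

*Proof.* (a) We have $\nu=(1-w)\,d\tau_--w\,d\tau_+$. Take a chart centred at $m\in P$.

Between two sheets, $\tau_-=\sigma_k$ and $\tau_+=-\sigma_{k+1}$, so $\nu$ is a convex combination of $d\sigma_k$ and $d\sigma_{k+1}$. Above the top sheet, $\tau_-=\sigma_3$ and $\tau_+$ extends to a smooth positive function near $m$, so $w\to0$ at $m$. Likewise $w\to1$ below the bottom sheet. In every case $\nu\to dz$ at $m$.

If $\nu(X')>0$, then $X'w=\nu(X')/T$ has a positive lower bound. So no half-orbit of $X'$ stays in $B$.

(b) The sets $D\cap\{T\ge\delta\}$ are compact, because $\min(\tau_-,\tau_+)\to0$ at $P$. A chord with $T<2\varepsilon$ lies in a chart, and near it $T=p$ or $T=q$. By (1) the map is a proper submersion, hence a trivial bundle. Its fibre is a single circle because $D$ has one end. ∎

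## 3. An exact carried flow

Since $B$ is simply connected, all loops that cross $P$ just once, positively and in a given region $S$, have the same class $[S]\in H_1(M;\mathbb R)$. The class of a generic loop is the signed sum of the classes of the regions it crosses. In particular the $[S]$ span $H_1(M;\mathbb R)$. The next lemma is a dual form of the admissibility statement in [IIKN].

**Lemma 2.** *Every class in $H_1(M;\mathbb R)$ is a nonnegative combination of the $[S]$.*

*Proof.* Otherwise there is a nonzero linear functional whose values on the $[S]$ are all nonnegative. Call these values the *weights* of the regions. Sliding a loop across an edge of $P$ shows that weights add when two sheets merge.

Orient $\Gamma_\delta$ as the boundary of $D\cap\{T\ge\delta\}$. For a chord in $\Gamma_\delta$, let $c_-$ and $c_+$ be the weights at its lower and upper ends. They change only when an end crosses the singular set, and this happens only in vertex charts.

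In a vertex chart, let $c_1,c_2,c_3$ be the weights of the sheets over $\{x,y>0\}$, from bottom to top. The circle $\Gamma_\delta$ passes through the chart in two ways, and $(c_-,c_+)$ changes as follows:

- along $p=\delta$, with $y$ decreasing, $(c_1,c_2)$ becomes $(c_1,c_2+c_3)$;
- along $q=\delta$, with $x$ increasing, $(c_1+c_2,c_3)$ becomes $(c_2,c_3)$.

Thus $c_+-c_-$ never decreases around the circle, so it is constant. Hence $c_1=c_3=0$ at every vertex, and both $c_-$ and $c_+$ are constant. There is a vertex, and the two passages through it give $c_-=0$ and $c_+=0$.

This holds for all $\delta<2\varepsilon$, so the three regions along any edge have weight zero. Every region borders an edge, since $P$ is connected. So the functional vanishes, a contradiction. ∎

**Lemma 3.** *For any volume form $\Omega$, there is a carried field $X'$ with $\iota_{X'}\Omega$ exact.*

*Proof.* Take a short orbit segment crossing $P$ once. It runs from a point with $w$ near $1$ to a point with $w$ near $0$. Close it up by an arc in $B\cong\mathbb R^2\times(0,1)$ along which $dw>0$. In this way we obtain embedded loops $\gamma$ with $\nu(\dot\gamma)>0$ through every point of $M$, and in every class $[S]$.

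On a thin tube $S^1\times D^2$ around such a loop, pull back a bump area form of integral $1$ from $D^2$. This gives a closed 2-form $\omega_\gamma$, Poincaré dual to $\gamma$, with $\nu\wedge\omega_\gamma\ge0$ everywhere and $\nu\wedge\omega_\gamma>0$ along $\gamma$.

A finite sum $\omega$ of these forms has $\nu\wedge\omega>0$ on $M$. By Lemma 2, adding a further nonnegative combination of them makes $\omega$ exact. Define $X'$ by $\iota_{X'}\Omega=\omega$. Then $\nu(X')>0$, so $X'$ is carried. ∎

## 4. The contact form

**Proposition 4.** *Let $X$ be a carried field with $\iota_X\Omega=d\theta$ for a volume form $\Omega$. Let $\nu$ be the form associated with $X$, and let $X'$ satisfy $\nu(X')>0$. Then there is a contact form $\beta$ whose Reeb field is carried by $P$, with $\beta(X)>0$ and $\beta(X')>0$.*

Choose the charts so small that also $X'\sigma_k>0$, and then choose $\varepsilon$ as in §2. Let $n(m)$ be the number of points of $P$ on the open segment $\phi_{(-\varepsilon,\varepsilon)}(m)$. If $I_m$ lies in a chart, $n(m)$ is the number of distinct values $\sigma_k(m)$ in $(-\varepsilon,\varepsilon)$. So $n\le3$, the sets $\{n\ge j\}$ are open, and $\{n=0\}$ is a compact subset of $B$.

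Let $\rho$ be a smooth step function from $0$ to $1$ whose derivative is positive exactly on $(-\varepsilon,\varepsilon)$, even, and nonincreasing on $[0,\infty)$. Where $I_m$ misses $P$, put $\eta=0$. Where $I_m$ lies in a chart, put $t_k=\rho(\sigma_k)$, $t_0=1$, $t_4=0$, and
$$\eta=\sum_{k=1}^3(t_{k-1}-t_{k+1})\,dt_k=(1-t_2)\,dt_1+(t_1-t_3)\,dt_2+t_2\,dt_3. \tag{3}$$
In the barycentric coordinates $x_i=t_i-t_{i+1}$, this is the Whitney form $\sum_{i<j}(x_i\,dx_j-x_j\,dx_i)$ of a tetrahedron.

These local definitions agree. Indeed, the value of the sum at $m$ does not change if we delete from the list $t_1,t_2,t_3$ an entry equal to $0$ or $1$ at $m$, or a repeated entry. The remaining pairs $(t_k,dt_k)$ are determined by the points of $P$ on $I_m$ and the tangent planes of $P$ at those points. So $\eta$ is a smooth 1-form on $M$. Directly from (3),
$$d\eta=2\,(dt_1\wedge dt_2+dt_2\wedge dt_3),\qquad \eta\wedge d\eta=2\,dt_1\wedge dt_2\wedge dt_3. \tag{4}$$
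Define a vector field $E$ by $\iota_E\Omega=d\eta$.

**Lemma 5.**

(a) *On $\{n=0\}$ we have $\eta=0$. On $\{n\ge1\}$ we have $\eta(X)>0$ and $\eta(X')>0$.*

(b) *On $\{n\le1\}$ we have $E=0$. Near $\{n=0\}$ we have $|E|=O(\eta(X)^2)$.*

(c) *We have $\eta(E)\ge0$, with strict inequality on $\{n=3\}$.*

(d) *For each compact $Z\subset\{n=2\}$ there is a function $h$, vanishing near $\{n=0\}$, with $Eh\ge0$ on $\{n=2\}$ and $Eh>0$ on $Z$.*

(e) *The field $X+sE$ is carried by $P$ for every $s\ge0$.*

*Proof.* (a) If $n=0$, all the $dt_k$ vanish. In general each term of (3) is nonnegative on $X$ and $X'$. The first $k$ with $0<t_k<1$, if there is one, gives a positive term.

(b) If $dt_k\wedge dt_{k+1}\neq0$, then $\varepsilon>\sigma_k>\sigma_{k+1}>-\varepsilon$, so $n\geq2$. This proves the first claim.

Now let $n(m)=0$, with $I_m$ in a chart. At $m$ we have $t_j=1$ and $t_{j+1}=0$ for some $j$. Near $m$, the maximum $\mu$ of the numbers $\rho'(\sigma_k)$ is attained at $k=j$ or $k=j+1$, and for this $k$ we have $t_{k-1}-t_{k+1}\ge\frac12$. So $\eta(X)\ge\mu/2$, while $|E|=O(\mu^2)$ by (4).

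(c) This follows from (2) and (4).

(d) Consider the open solid torus and the local diffeomorphism
$$W=\{(e,\zeta)\in D\times\mathbb R:\ |\zeta|+T(e)/2<\varepsilon\},\qquad \pi\colon W\to M,\quad \pi(e,\zeta)=\phi_\zeta(e).$$
The preimages of $m$ correspond to the pairs of consecutive points of $P$ on $\phi_{(-\varepsilon,\varepsilon)}(m)$. So $\pi(W)=\{n\ge2\}$, and a point with $n=2$ has exactly one preimage. At that preimage, (4) gives
$$\pi^*d\eta=2\rho'(\zeta+T/2)\,\rho'(\zeta-T/2)\;dT\wedge d\zeta .$$
By Lemma 1(b), $W$ has coordinates $(\vartheta,T,\zeta)$ with $\vartheta\in S^1$, which we orient by $\pi^*\Omega$. Over $\{n=2\}$, then, $E$ lifts to a positive multiple of $\partial_\vartheta$. Each $\vartheta$-circle contains an arc lying over $\{n=3\}$, namely where it passes a vertex with $p=T$ and with $q>0$ very small.

Given $m\in Z$, choose such a closed arc $A$ on the circle through its preimage. Take $H\colon S^1\to\mathbb R$ with $H'>0$ off $A$. Take a bump function $\kappa(T,\zeta)\ge0$, positive on this circle, with $\pi(A\times\operatorname{supp}\kappa)\subset\{n=3\}$.

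Summing the compactly supported function $\kappa H$ over the fibres of $\pi$ gives a smooth function $h_m$ on $M$, supported in $\{n\ge2\}$. It satisfies $Eh_m\ge0$ on $\{n=2\}$ and $Eh_m>0$ at $m$. Let $h$ be a suitable finite sum of the $h_m$.

(e) By (2) and (4), $d\sigma_k\wedge d\eta\ge0$ for each $k$. So $X_s=X+sE$ satisfies $X_s\sigma_k\ge1$ wherever (3) applies, and in particular it is positively transverse to $P$.

Where $\tau_-\le\varepsilon$, the function $\tau_-$ is locally some $\sigma_k$, so $X_s\tau_-\ge1$. Similarly $X_s\tau_+\le-1$ where $\tau_+\le\varepsilon$. The latter inequality also holds where both $\tau_\pm\ge\varepsilon$, since $E=0$ there.

Thus an orbit of $X_s$ staying in $B$ reaches $\{\tau_-\ge\varepsilon\}$ within time $\varepsilon$ and remains there. From then on $\tau_+$ decreases at rate at least $1$. So no orbit stays in $B$ for longer than $\varepsilon+\sup T$. ∎

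*Proof of Proposition 4.* Put $\beta=\theta+s\eta$. Then $d\beta=\iota_{X+sE}\Omega$, and
$$\beta\wedge d\beta=\big(\theta(X)+sF+s^2\eta(E)\big)\,\Omega,\qquad F=\eta(X)+\theta(E). \tag{5}$$
We adjust $\theta$ twice by exact forms.

First, $Xw$ and $X'w$ are positive on $B$. Let $\chi$ be compactly supported in $B$ and equal to $1$ near $\{n=0\}$. Adding a large multiple of $d(\chi w)$ makes $\theta(X)$ and $\theta(X')$ positive on $\{n=0\}$.

By Lemma 5(a,b), we have $F>0$ on $\{n=1\}$, and $F\ge\eta(X)/2$ near $\{n=0\}$. Hence $Z=\{n=2,\ F\le0\}$ is compact. Adding a large multiple of the form $dh$ from Lemma 5(d) makes $F>0$ on $\{1\le n\le2\}$, and changes nothing near $\{n=0\}$.

Now $\eta(E)\ge0$ everywhere, and:

- near $\{n=0\}$, we have $\theta(X)>0$ and $F\ge0$;
- on $\{1\le n\le2\}$, we have $F>0$;
- on $\{n=3\}$, we have $\eta(E)>0$.

By compactness, (5) is positive for all large $s$. The Reeb field of $\beta$ is then a positive multiple of $X+sE$, so it is carried by $P$. By Lemma 5(a) and the first adjustment, $\beta(X)$ and $\beta(X')$ are positive for large $s$. ∎

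## 5. Proof of Theorem B

This section is independent of §§2–4.

Let $\alpha,\beta$ be any two contact forms and $\Omega$ a volume form. On $M\times[0,\infty)$, with last coordinate $u$, put
$$\lambda=\alpha+u\beta,\qquad V=Y+f\,\partial_u,$$
where the vector field $Y$ on $M$ and the function $f$ are defined by
$$\iota_Y\Omega=\alpha\wedge\beta,\qquad f\,\Omega=(\alpha+u\beta)\wedge(d\alpha+u\,d\beta).$$
Then $\alpha(Y)=\beta(Y)=\lambda(V)=0$, and
$$\iota_V(du\wedge\Omega)=\lambda\wedge d\lambda. \tag{6}$$
Write $\varphi$ for the flow of $Y$.

Since $\alpha$ and $\beta$ are contact forms, there is $L>1$ such that $f>0$ for $u\le1/L$ and for $u\ge L$. Call an orbit of $V$ *trapped* if it is defined for all time and bounded. The trapped orbits form a compact set $\Lambda\subset M\times[1/L,L]$.

### Step 1. If no orbit is trapped, then $\ker\alpha$ and $\ker\beta$ are isotopic.

A half-orbit staying in $M\times[0,L]$ would accumulate on a trapped orbit. So all orbits cross from $u=0$ to $u=L$. This defines a diffeomorphism $\psi(m)=\varphi_{\tau(m)}(m)$ of $M$, where $\tau$ is the crossing time.

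The field $V$ has no zeros, so by (6) neither does $\lambda$. Contracting (6) with $V$ gives $\lambda\wedge\mathcal L_V\lambda=0$. Thus the flow of $V$ preserves $\ker\lambda$, and $\psi^*(\alpha+L\beta)$ is a positive multiple of $\alpha$. In particular $\psi$ preserves orientation.

The Jacobian of $\psi_s(m)=\varphi_{s\tau(m)}(m)$ has the sign of $1+s\,Y\tau$. This is positive for $s=0$ and $s=1$, hence for all $s\in[0,1]$. So the $\psi_s$ are local diffeomorphisms of degree one, and they form an isotopy from the identity to $\psi$. Therefore $\ker\alpha$ is isotopic to $\ker(\alpha+L\beta)$. The contact forms $\beta+c\alpha$, $0\le c\le1/L$, join this to $\ker\beta$.

### Step 2. Trapped orbits lie over finitely many repelling closed orbits.

Now assume $\beta(R)>0$. Rescale $\beta$ so that $\beta(R)=1$, and take $\Omega=\alpha\wedge d\alpha=\beta\wedge d\alpha$. Write $\beta\wedge d\beta=k\,\Omega$, so that $k>0$. We claim that
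$$\mathcal L_Y\alpha=\alpha-\beta,\qquad \mathcal L_V\lambda=(1+ku)\,\lambda. \tag{7}$$
For the first identity, the definition of $Y$ says that $\alpha\wedge(\iota_Yd\alpha+\beta)=0$. So $\iota_Yd\alpha+\beta$ is a multiple of $\alpha$, and evaluating on $R$ shows that it equals $\alpha$.

For the second, $d\lambda\wedge d\lambda=2(1+ku)\,du\wedge\Omega$, so $d\lambda$ is nondegenerate. Contracting with $V$ and using (6) gives $\iota_Vd\lambda\wedge d\lambda=(1+ku)\,\lambda\wedge d\lambda$, and we may cancel $d\lambda$.

Let $K\subset M$ be the projection of $\Lambda$. At a zero of $Y$ we have $\alpha=\beta$, so $f=(1+u)(1+ku)\geq 1$. Hence $Y$ has no zeros on $K$.

Transport a tangent vector $v$ along a trapped orbit by the flow of $V$, and put $a=\alpha(v)$ and $b=\lambda(v)$. Since $\beta(v)=(b-a)/u$, the identities (7) give
$$\dot a=(1+1/u)\,a-b/u,\qquad \dot b=(1+ku)\,b.$$
So $Q=a^2+L^2b^2$ satisfies
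$$\dot Q\ \ge\ 2a^2-2L|ab|+2L^2b^2\ \ge\ Q .$$
The number $Q$ depends only on the image of $v$ in $TM/\mathbb RY$, and it is a positive definite form there, uniformly over $\Lambda$. So along $K$ the flow $\varphi$ expands $TM/\mathbb RY$ at a uniform exponential rate.

It follows that $K$ is a finite union of hyperbolic repelling closed orbits. We recall the standard argument. Let $\Delta_m$ be the normal disc of a fixed small radius at $m\in K$. For a suitable $t_0>0$ and a small enough radius, following the flow backwards maps $\Delta_{\varphi_{t_0}(m)}$ into $\Delta_m$ by a $\frac12$-contraction, for all $m\in K$.

Given $m\in K$, let $m'$ be a limit point of the sequence $m_j=\varphi_{jt_0}(m)$, $j\to+\infty$. Choose $m_i$ and $m_j$ very close to $m'$, with $j-i$ large. The backward map $\Delta_{m_j}\to\Delta_{m_i}$, followed by a short slide along the flow, is a contraction of $\Delta_{m_j}$ into itself. Its fixed point lies on a hyperbolic repelling closed orbit $\gamma$, to which the backward orbit of $m'$ converges.

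So the forward orbit of $m$ accumulates on $\gamma$. As $\gamma$ is repelling, $m\in\gamma$. Finally, no other closed orbit meets a small neighbourhood of $\gamma$, so the compact set $K$ contains only finitely many such orbits.

### Step 3. Spinning around the closed orbits removes the trapped set.

Around the closed orbits $\gamma\subset K$ choose disjoint solid tori $N$ with positively oriented coordinates $(x,y,t)$, $t\in S^1$, such that
$$\gamma=\{r=0\},\qquad Yt>0,\qquad Y(r^2)>0\ \text{ off }\gamma,$$
where $r^2=x^2+y^2$. For this, use an orthonormal frame of the normal bundle for the metric $\int_0^\infty|d\varphi_{-s}v|^2\,ds$, which has positive derivative along the flow.

Let $J=x\partial_y-y\partial_x$. Let $\chi(r)\ge0$ be constant near $r=0$ and zero near $\partial N$. For a 1-form $\theta$, put
$$\tilde\theta=\theta-\chi\,\theta(J)\,dt$$
in the solid tori, and $\tilde\theta=\theta$ elsewhere. This is the pullback of $\theta$ by the bundle map $\mathrm{id}-\chi J\otimes dt$, which has determinant $1$. So the pair $(\tilde\alpha,\tilde\beta)$ has the vector field
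$$\tilde Y=Y+\chi\,(Yt)\,J,$$
and still $\tilde Y(r^2)>0$ off $\gamma$.

Let $\theta$ be a convex combination of $\alpha$ and $\beta$. We have
$$\tilde\theta\wedge d\tilde\theta=\theta\wedge d\theta+\chi\,G-\chi'\,\theta(J)\,\theta\wedge dr\wedge dt,$$
where $G=-\theta\wedge d(\theta(J))\wedge dt-\theta(J)\,dt\wedge d\theta$. Along $\gamma$,
$$G=\big(\theta(\partial_x)^2+\theta(\partial_y)^2\big)\,dx\wedge dy\wedge dt,$$
which is positive because $\theta(R)=1$ and $\theta(Y)=0$. Also $\theta(J)=O(r)$. So if $N$ is thin enough, there are constants $c,C>0$, independent of $\theta$ and $\chi$, such that
$$\tilde\theta\wedge d\tilde\theta\ \ge\ \theta\wedge d\theta+\big(c\,\chi-C\,r|\chi'|\big)\,\Omega. \tag{8}$$

Since $\int_0 dr/r$ diverges, we can make $\chi(0)$ arbitrarily large while keeping $r|\chi'|$ arbitrarily small. For such a $\chi$, (8) has two consequences.

- The forms $\tilde\alpha$ and $\tilde\beta$ are contact. Replacing $\chi$ by $s\chi$, $0\le s\le1$, joins them to $\alpha$ and $\beta$ through contact forms.
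- Every $\tilde\theta$ is contact along $\gamma$. That is, the function $\tilde f$ of the new pair is positive on $\gamma\times[0,\infty)$.

Suppose the new pair has a trapped orbit. If its projection avoided the solid tori, it would be trapped for the old pair too, and so would lie over $K$, which is absurd. So the projection meets some $N$, and it converges to $\gamma$ in backward time. But then $\dot u=\tilde f$ has a positive lower bound at all sufficiently negative times, which contradicts $u\ge0$.

Step 1 therefore applies to $(\tilde\alpha,\tilde\beta)$, and Theorem B follows. ∎

## 6. Proof of Theorem A

**Lemma 6.** *Let $X$ and $X_1$ be carried by $P$, and let $\nu$ be the form associated with $X$. There is a diffeomorphism $\psi$ of $M$, isotopic to the identity, with $\nu(\psi^*X_1)>0$.*

*Proof.* Let $w$ and $w_1$ be the height functions of $X$ and $X_1$ from §2. We first modify $w$ on a compact subset of $B$ so that it increases along $X_1$.

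Identify $B$ with $\mathbb R^2\times(0,1)$ using $X_1$. Since $\nu(X_1)>0$ along $P$, we have $X_1w>0$ outside a compact set $A\times[\delta,1-\delta]$. By the proof of Lemma 1(a), $w$ tends to $0$ at the start of each chord of $X_1$ and to $1$ at its end.

Let $\chi_1\colon\mathbb R^2\to[0,1]$ be compactly supported and equal to $1$ on $A$. After decreasing $\delta$, we may assume that over $\operatorname{supp}\chi_1$ we have $w<\frac13$ where $w_1\le\delta$, and $w>\frac23$ where $w_1\ge1-\delta$. Let $\chi_2\colon(0,1)\to[0,1]$ be compactly supported, equal to $1$ on $[\delta,1-\delta]$, and monotone on either side. Put $\chi=\chi_1\chi_2$ and
$$w'=(1-\chi)\,w+\chi\,\frac{1+w_1}{3}.$$
Then
$$X_1w'=(1-\chi)\,X_1w+\frac\chi3\,X_1w_1+(X_1\chi)\Big(\frac{1+w_1}3-w\Big)>0,$$
since all three terms are nonnegative and the first two do not vanish together.

Now identify $B$ with $\mathbb R^2\times(0,1)$ using $X$. Choose a vector field $U$ with $Uw'=1$ that equals $\partial_w$ outside a compact set. Following $U$ up from the bottom gives a diffeomorphism $\psi$ of $B$ with $w'\circ\psi=w$. It is the identity near the bottom and outside a compact set of vertical lines. Near the top it is the product of a compactly supported diffeomorphism of $\mathbb R^2$ with the identity.

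By Smale's theorem, precomposing with a diffeomorphism that preserves $w$ makes $\psi$ compactly supported in $B$. By Cerf's theorem, its extension to $M$ is then isotopic to the identity. Finally, $(\psi^*X_1)w=(X_1w')\circ\psi>0$ on $B$, and $\psi^*X_1=X_1$ near $P$. So $\nu(\psi^*X_1)>0$. ∎

*Proof of Theorem A.* **Existence.** Lemma 3 gives a carried field $X$ with $\iota_X\Omega$ exact. Proposition 4, with $X'=X$, gives a contact form whose Reeb field is carried by $P$.

**Uniqueness.** Let $\alpha_0,\alpha_1$ be contact forms whose Reeb fields $R_0,R_1$ are carried by $P$. Take $X=R_0$ and $\Omega=\alpha_0\wedge d\alpha_0$, so that $\iota_X\Omega=d\alpha_0$.

Lemma 6 gives $\psi$, isotopic to the identity, such that the Reeb field $X'=\psi^*R_1$ of $\psi^*\alpha_1$ satisfies $\nu(X')>0$. Proposition 4 gives a contact form $\beta$ that is positive on both $R_0$ and $X'$. By Theorem B, $\ker\beta$ is isotopic both to $\ker\alpha_0$ and to $\ker\psi^*\alpha_1$. The latter is isotopic to $\ker\alpha_1$. ∎
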